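\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\lef}{{\mathbb L}}
\newcommand{\ri}{\mathcal{O}}
\newcommand{\bri}{\overline{\mathcal{O}}}
\newcommand{\uri}{\breve{\mathcal{O}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fr}{\mathrm{Fr}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\vol}{vol}
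\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The canonical measure over all local fields]{The canonical measure on a reductive group is motivic over all local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 20G25, 14L15, 14E18, 03C60 (secondary)}
\keywords{Parahoric group schemes, N\'eron models, wild ramification, Denef-Pas language, canonical measure}

\begin{document}

\begin{abstract}
We show that the parahoric group schemes of a given dimension, over all non-Archimedean local fields, are pull-backs of one smooth group scheme whose base is of finite type over $\Z$. No condition is placed on the characteristic, the residue characteristic or the ramification. It follows that parahoric subgroups, their Lie lattices and their congruence filtrations are defined by Denef-Pas formulas valid in every local field. We deduce that the measure of Gross' volume form and the canonical Haar measure are motivic in every definable family of reductive groups. Gordon and Roe had treated parahoric subgroups and the canonical measure in large residue characteristic, the latter up to a scaling factor. In large residue characteristic we also prove that volumes of definable compact open subgroups have motivic inverses, which removes the denominator from their formula for formal degrees.
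\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to free the definable treatment of parahoric subgroups and Haar measures from all hypotheses on the local field. Definability is meant in the Denef-Pas language, which underlies the motivic integration of Cluckers and Loeser \cite{CL}.

More precisely, let $G_z$ be a definable family of connected reductive groups. We prove that the parahoric subgroups of the $G_z$, together with their Lie lattices and congruence subgroups, are given by formulas that hold in \emph{every} non-Archimedean local field (Theorem \ref{thm:definable}). We then prove that the canonical Haar measure, and the measure of the volume form of Gross \cite{Gr}, are motivic over all local fields and with no scaling factor (Theorem \ref{thm:measure}). Wildly ramified groups and fields of small positive characteristic are included.

Unramified groups were treated by Cluckers, Hales and Loeser \cite{CHL}, and subgroups of positive depth by Cluckers, Gordon and Halupczok \cite{CGH}. The closest earlier work is that of Gordon and Roe \cite{GR}. For the families of \cite{GH}, and for residue characteristic above an unspecified bound, so that all groups are tame, they show that parahoric subgroups are definable and that the canonical measure becomes motivic after multiplication by a motivic function $c(z)$. They ask whether Gross' form is itself motivic, and how $c(z)$ compares with an $L$-value. Integration has since been developed for all $p$-adic fields \cite{CH}, which makes it natural to ask for the wild case too. Gross and Gan \cite{GG} express Gross' form through an Artin conductor; this offers another approach to the measure, though not to the integral models. Chai and Yu \cite{CY} and Ganapathy \cite{Ga} compare these models over two fields that are sufficiently close in terms of the ramification.

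The obstacle is that the N\'eron model of a wild torus is built by a smoothening process whose length is not bounded as the field varies. Our main technical result is that the outcome is bounded nonetheless: the coordinate ring of a parahoric model is generated in a degree that depends only on the size of the equations of the group (Theorem \ref{thm:bounded}). As a consequence, all parahoric group schemes of a given dimension come from a single smooth group scheme over a base of finite type over $\Z$ (Corollary \ref{cor:universal}).

The paper has two further sections. In Section \ref{sec:models} we prove a boundedness criterion for smooth models, using quantifier elimination for algebraically closed valued fields and the reduced fiber theorem, and we check its hypothesis for tori. In Section \ref{sec:groups} we pass to reductive groups, recognize the parahoric models as the minima of a numerical invariant, and give the applications to measures. The last two applications, Theorem \ref{thm:compact} on arbitrary compact open subgroups and Corollary \ref{cor:degree} on formal degrees, are the only results for which we assume that the residue characteristic is large.

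\section{Smooth models and tori}\label{sec:models}

Throughout, $F$ is a complete discretely valued field with ring of integers $\ri$, uniformizer $\varpi$, normalized valuation $\ord$ and perfect residue field $k$. It is a \emph{local field} if $k$ is finite, and then $q=\#k$. We write $\bri$ for the valuation ring of an algebraic closure $\overline F$, and $\breve F\supset\uri$ for the completed maximal unramified extension and its integers.

A \emph{definable} set or function is one given by a formula of the Denef-Pas language. We interpret the formula in every $F$, and we do not identify formulas that agree in large residue characteristic. A condition on finitely many elements of $F$ or of $k$ is \emph{geometric} if it is given by a constructible subset of an affine space over $\Z$, or equivalently by a ring formula interpreted in the algebraic closure. Such conditions are definable. As in \cite[\S 2.2]{GH}, we may also quantify over Galois extensions of a fixed degree, with enumerated automorphisms, and over their elements.

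Put $A=\Z[\lef,\lef^{-1},(1-\lef^{-i})^{-1}:i>0]$. A \emph{motivic function} on a definable set $Z$ is a collection of functions on the sets $Z(F)$, for $F$ local, that lies in the ring generated by the following: the elements of $A$ evaluated at $\lef=q$; the functions $\alpha$ and $q^{\alpha}$, for definable $\alpha:Z\to\Z$; and the cardinalities of definable families of subsets of powers of $k$. We call a function \emph{monomial} if, on each piece of a finite definable partition of $Z$, it equals $u(q)q^{\alpha(z)}$ with $u\in A^\times$ and $\alpha$ definable. A monomial function and its inverse are motivic.

\subsection{Bounded complexity}

A closed subscheme of $\Aff^m$ has \emph{complexity at most $n$} if $m\le n$ and its ideal is generated by polynomials of degree at most $n$. Nothing is required of the coefficients. We view $\SL_m$ as a closed subscheme of $\Aff^{m^2}$. Unless we say otherwise, \emph{bounded} means bounded in terms of $n$ alone.

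We need two facts about a valuation ring $V$ of arbitrary rank, with fraction field $K$.
\begin{enumerate}
\item[(V1)] A flat finitely generated $V$-algebra is finitely presented (Nagata; see \cite[Lemma 3.5.1]{Te}).
\item[(V2)] Suppose that $K$ is algebraically closed, and let $B$ be a flat finitely presented $V$-algebra with $B\otimes K$ reduced. Then there is a finite $B$-algebra $B'$ with $B'\otimes K=B\otimes K$ that is flat and finitely presented over $V$ and has geometrically reduced fibers.
\end{enumerate}
Statement (V2) is the reduced fiber theorem of Bosch, L\"utkebohmert and Raynaud \cite[Theorem $2.1'$]{BLR4}, \cite[Theorem 3.5.5]{Te}. The alteration of the base allowed in \cite{Te} has a section in our situation.

We also recall that every closed point of the special fiber of a flat $\ri$-scheme of finite type is the reduction of an $\bri$-point \cite[\S 14.5]{EGA}. It follows that if $C$ is a flat finitely generated $\ri$-algebra and $C/\varpi C$ is reduced, then
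\begin{equation}\label{eq:max}
C=\{f\in C[1/\varpi] : f(x)\in\bri \text{ for all } x\in(\Spec C)(\bri)\}.
\end{equation}
Indeed, an element of $C\setminus\varpi C$ is nonzero at some closed point of the special fiber, and so takes a unit value at some $\bri$-point.

\begin{lem}\label{lem:closure}
For every $n$ there is an integer $D$ such that the following holds for every $F$ and every geometrically integral closed subscheme $Y\subset\Aff^m_F$ of complexity at most $n$.
\begin{enumerate}
\item The schematic closure of $Y$ in $\Aff^m_\ri$ has complexity at most $D$.
\item If $\cY$ is a smooth affine $\ri$-scheme with generic fiber $Y$ and $\cY(\bri)=Y(\overline F)\cap\bri^m$, then $\ri[\cY]$ is generated by restrictions of polynomials over $F$ of degree at most $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For a given $D$, both conclusions can be checked after a finite extension $F'/F$. This is because the ring of integers of $F'$ is free over $\ri$, so that the ideal of the closure, the ring $\ri[\cY]$, and their parts of degree at most $D$ all commute with the extension.

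Suppose that for each $i$ we have a counterexample $Y_i$ over $F_i$ with $D=i$. We may assume that $m$ is constant, and that $Y_i$ is defined by polynomials $f_{1,i},\dots,f_{l,i}$ of degree at most $n$ with $l$ constant. Let $V$ be the ultraproduct of the rings $\bri_i$ for a non-principal ultrafilter. It is a valuation ring with algebraically closed fraction field $K$. The sequences $(f_{j,i})_i$ give polynomials $f_j\in K[x]$, and $K[x]/(f_1,\dots,f_l)$ is a domain because geometric integrality is a geometric condition \cite[9.7.7]{EGA}. Let $B$ be the image of $V[x]$ in this domain. It is flat over $V$, hence finitely presented. Let $B'$ be as in (V2).

By the limit theorems \cite[\S 8, 9.7.7, 11.2.6]{EGA}, these data descend to a finitely generated subring $R\subset V$. We obtain a flat quotient $B_R$ of $R[x]$, a finite $B_R$-algebra $B'_R$ that is flat over $R$ with geometrically reduced fibers, and a nonzero $a\in R$ such that the $f_j$ have coefficients in $R[1/a]$ and
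\[
B_R[1/a]=B'_R[1/a]=R[1/a][x]/(f_1,\dots,f_l).
\]
As $R$ is a finitely presented ring, the inclusion $R\subset V$ comes from homomorphisms $R\to\bri_i$ defined for almost all $i$. For almost all $i$ they send $a$ to a nonzero element and $f_j$ to $f_{j,i}$. Each has its image in the ring of integers $\ri_i'$ of a finite extension $F_i'/F_i$.

The algebra $B_R\otimes_R\ri_i'$ is a flat quotient of $\ri_i'[x]$ with generic fiber $F_i'[Y_i]$. It is therefore the coordinate ring of the closure of $Y_i\otimes F_i'$, whose complexity is thus bounded independently of $i$.

The algebra $B'_R\otimes_R\ri_i'$ is finite over $B_R\otimes_R\ri_i'$ and has the same generic fiber, so its set of $\bri_i$-points is $Y_i(\overline F_i)\cap\bri_i^m$. It is flat with reduced special fiber. If $\cY_i$ is as in (2), then \eqref{eq:max} shows that this algebra is $\ri_i'[\cY_i]$. A finite set of generators of $B'_R$ is represented by polynomials over $R[1/a]$, and their degrees do not depend on $i$. So both conclusions hold with $D=i$ for almost all $i$, a contradiction.
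\end{proof}

\subsection{Models defined by lattices}\label{sub:lattices}

Let $G\subset\SL_{m,F}$ be a smooth connected closed subgroup of complexity at most $n$, with Lie algebra $\fg$. A \emph{connected model} of $G$ is a smooth affine $\ri$-group scheme with generic fiber $G$ and connected special fiber.

For $D\ge1$ let $F[G]_D$ be the space of restrictions to $G$ of polynomials of degree at most $D$, and let $s$ be its dimension. The group $G$ acts on it by $(\rho(g)f)(h)=f(hg)$. The matrix coefficients of $\rho$ lie in $F[G]_D$, and they span it since $f(g)=(\rho(g)f)(1)$. Given a lattice $\Lambda\subset F[G]_D$, choose a basis of $\Lambda$ and put
\[
\iota:G\to\SL_{2s},\qquad \iota(g)=\diag\bigl(\rho(g),{}^t\rho(g^{-1})\bigr).
\]
This map is given by polynomials of degree at most $mD$ and has a linear left inverse $\ell$. Hence it is a closed embedding, with image defined by the equations expressing that $\ell(y)\in G$ and $y=\iota(\ell(y))$. Let $\cH_\Lambda$ be the schematic closure of $\iota(G)$ in $\SL_{2s,\ri}$, which is also the closure of $G$ in $\GL(\Lambda)$. By Lemma \ref{lem:closure}(1), the complexities of $\iota(G)$ and of $\cH_\Lambda$ are bounded in terms of $n$ and $D$, whatever the lattice and its basis.

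In the other direction, a connected model $\cH$ gives a module $\Lambda_D(\cH)=F[G]_D\cap\ri[\cH]$. This module spans $F[G]_D$, and it contains no $F$-line because $\bigcap_j\varpi^j\ri[\cH]=0$. Since $\ri$ is complete, it is a lattice. By flatness of $\ri[\cH]$ it is a subcomodule, so $\cH$ acts on it. We say that $\cH$ is \emph{generated in degree $D$} if $\Lambda=\Lambda_D(\cH)$ generates the algebra $\ri[\cH]$. In that case $\cH\to\GL(\Lambda)$ is a closed embedding, and $\cH=\cH_\Lambda$.

A \emph{parameterization} of $\cH$ is a morphism of $\ri$-schemes
\[
\phi:\cX=\Spec\ri[y_1,\dots,y_l,\delta^{-1}]\longrightarrow\cH,\qquad \delta\in\ri[y_1,\dots,y_l],
\]
that is dominant on special fibers. It has \emph{complexity at most $n$} if $l\le n$, and if $\delta$ and the entries of the $m\times m$ matrix $\delta\phi$ are polynomials over $F$ of degree at most $n$.

\begin{prop}\label{prop:criterion}
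For every $n$ there is an integer $D$ with the following property. If $G$ has complexity at most $n$, and a connected model $\cH$ of $G$ has a parameterization of complexity at most $n$, then $\cH$ is generated in degree $D$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:product}
\cH(\bri)=\phi(\cX(\bri))\cdot\phi(\cX(\bri)).
\end{equation}
The map $\phi_k$ is faithfully flat over a dense open subset $U\subset\cH_k$. By the fiberwise criterion \cite[11.3.10]{EGA}, $\phi$ is flat at the points of $\phi_k^{-1}(U)$. Let $\ri'$ be the ring of integers of a finite extension, and let $h\in\cH(\ri')$ reduce into $U$. The $\ri'$-scheme $\phi^{-1}(h)$ has nonempty special fiber and is flat along it, so it has an $\bri$-point. Now \eqref{eq:product} follows, since $\cH(\overline k)=U(\overline k)U(\overline k)$ and $\cH(\bri)\to\cH(\overline k)$ is onto.

By \eqref{eq:product}, the set $\cH(\bri)$ is defined in the valued field $\overline F$ by one of finitely many formulas, depending only on $n$, with the coefficients of $\delta$ and $\delta\phi$ as parameters. The theory of algebraically closed nontrivially valued fields, with no specification of the characteristics, eliminates quantifiers in the language of rings with the relation $|x|\le|y|$ (Robinson; see \cite[\S 2.1]{HHM}). Hence there are a bounded integer $D_1\ge1$ and finitely many nonzero $f_1,\dots,f_r\in F[G]_{D_1}$ such that, for $g\in G(\overline F)$, the absolute values $|f_j(g)|$ determine whether $g\in\cH(\bri)$.

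Put $\Lambda=\Lambda_{D_1}(\cH)$. We claim that $\cH(\bri)$ is the full stabilizer of $\Lambda\otimes\bri$ in $G(\overline F)$. A nonzero $f\in\overline F[G]$ can be written as $cf_0$, where $c\in\overline F^\times$ and $f_0\in\bri[\cH]$ has nonzero reduction. Set $\|f\|=|c|$. Then $|f(h)|=\|f\|$ for all $h\in\cH(\bri)$ that reduce into a certain nonempty open subset of $\cH_{\overline k}$. The unit ball of this norm on $F[G]_{D_1}\otimes\overline F$ is $\Lambda\otimes\bri$. So if $g$ stabilizes $\Lambda\otimes\bri$, then $\|\rho(g)f_j\|=\|f_j\|$ for all $j$. As $\cH_{\overline k}$ is irreducible, there is a single $h\in\cH(\bri)$ with
\[
|f_j(hg)|=\|\rho(g)f_j\|=\|f_j\|=|f_j(h)|\qquad(1\le j\le r).
\]
Therefore $hg\in\cH(\bri)$, and so $g\in\cH(\bri)$. This proves the claim.

The claim says that $\cH(\bri)$ is the set of points of $\iota(G)$ with coordinates in $\bri$. By Lemma \ref{lem:closure}(2), the algebra $\ri[\cH]$ is generated by polynomials of bounded degree in the entries of $\iota$. These have bounded degree on $G$.
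\end{proof}

\begin{rem}
The use of the norm $\|\cdot\|$ is modeled on the maximum modulus principle by which Hrushovski and Rideau-Kikuchi \cite[\S 6]{HRK} attach a group scheme to a generically stable group; see also \cite{Ha}. Quantifiers are eliminated only over $\overline F$. This is why we need no model theory of local fields of small characteristic.
\end{rem}

\subsection{The connected N\'eron model}

The next lemma takes the place of the fixed choices of \cite{GR}.

\begin{lem}\label{lem:weights}
Let $Q\subset\SL_m$ be a smooth connected closed subgroup of complexity at most $n$ over a field $K$. Let $T\subset Q$ be a maximal torus with splitting field $E$, and let $g\in\GL_m(E)$ be such that $g^{-1}Tg$ is diagonal. Then $[E:K]\le m!$, and the lattice $X_*(g^{-1}Tg)\subset\Z^m$ belongs to a finite set depending only on $n$.
\end{lem}

\begin{proof}
The weights of $T$ on $E^m$ generate $X^*(T)$ and are permuted by $\gal(E/K)$. This gives the first assertion. The group $\Delta$ of diagonal matrices in $g^{-1}Q(\overline K)g$ is cut out of the diagonal torus by polynomials of degree at most $n$. By linear independence of characters, each of them is a linear combination of binomials $t^a-t^b$ of degree at most $n$ that vanish on $\Delta$. So these binomials cut out $\Delta$, and there are finitely many possible sets of them. Since $T$ is maximal, $g^{-1}Tg$ is the identity component of $\Delta$. Its cocharacter lattice is the orthogonal complement of the vectors $a-b$.
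\end{proof}

\begin{prop}\label{prop:torus}
Suppose that $k$ is algebraically closed. Let $G$ have complexity at most $n$, let $T\subset G$ be a maximal torus, and let $\cT$ be the identity component of the N\'eron model of $T$. Then $\cT$ has a parameterization of bounded complexity.
\end{prop}

\begin{proof}
Let $E$ be the splitting field of $T$ and put $\Gamma=\gal(E/F)$. By Lemma \ref{lem:weights}, $X_*(T)$ has a basis $\lambda_1,\dots,\lambda_r$ whose weights on $E^m$ lie in $[-w,w]$, with $w$ bounded. Put $\cR=(\Res_{\ri_E/\ri}\Gm)^r$ and define
\[
\phi:\cR_F\to T,\qquad (x_1,\dots,x_r)\mapsto\prod_{i=1}^r\prod_{\sigma\in\Gamma}(\sigma\lambda_i)(\sigma x_i).
\]
This extends to $\cR\to\cT$, by the N\'eron mapping property and because $\cR$ has connected fibers. In the coordinates given by an $\ri$-basis of $\ri_E$, each $\sigma x_i$ is a linear form, and $\cR$ is the locus where $\delta=\prod_iN_{E/F}(x_i)^w$ is invertible (we take $w\ge1$). Both $\delta$ and the entries of $\delta\phi$ are polynomials of degree at most $2wr[E:F]$, which is bounded.

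It remains to prove that $\phi_k$ is surjective. This is known (see for instance \cite[Lemma 5.1]{OV}), and the argument is short. The map $\phi$ is onto on cocharacters, so its kernel is a torus. Tori over $F$ have trivial $H^1$ because $k$ is algebraically closed, so $\cR(F)\to T(F)$ is onto; cf.\ \cite[\S 7.2]{Ko}. As $\cR(F)/\cR(\ri)\cong\Z^r$, the abelian group $T(F)/\phi(\cR(\ri))$ is finitely generated. So is its subquotient $\cT(k)/\phi(\cR(k))$, which is the group of $k$-points of a smooth connected commutative affine group. If that algebraic group were nontrivial, its points would contain $k$ or $k^\times$, and neither is finitely generated.
\end{proof}

\section{Reductive groups}\label{sec:groups}

Let $G$ be a connected reductive group over $F$, of dimension $d$. A \emph{parahoric model} of $G$ is the connected model that Bruhat and Tits attach to a facet of the building of $G$ over $F$. By \'etale descent, a connected model is parahoric if and only if its base change to $\uri$ is. We use the following facts, valid when $k$ is algebraically closed \cite[\S\S 1.7, 4.6, 5.2]{BT}, \cite{KP}.
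\begin{enumerate}
\item[(P1)] If $\cH$ and $\cH'$ are smooth affine models of $G$ with $\cH(\ri)\subset\cH'(\ri)$, the identity of $G$ extends to a morphism $\cH\to\cH'$.
\item[(P2)] For every parahoric model $\cP$ there is a maximal torus $T\subset G$ whose connected N\'eron model $\cT$ is a closed subgroup of $\cP$, with $\cT_k$ the centralizer of a maximal torus of $\cP_k$.
\item[(P3)] The preimage in $\cP(\ri)$ of a parabolic subgroup of $\cP_k$ is a parahoric subgroup. For a Borel subgroup it is an Iwahori subgroup, and all Iwahori subgroups are conjugate.
\item[(P4)] Every bounded subgroup of $G(F)$ fixes a point of the extended building. The stabilizer of such a point is the group of $\ri$-points of a smooth affine model whose identity component is parahoric.
\end{enumerate}

\subsection{Parahoric models as a bounded family}

\begin{thm}\label{thm:bounded}
For every $n$ there is an integer $D$ with the following property. Let $F$ be any complete discretely valued field with perfect residue field, and let $G\subset\SL_{m,F}$ be a connected reductive group of complexity at most $n$. Then every parahoric model of $G$ is generated in degree $D$. In particular, it equals $\cH_\Lambda$ for some lattice $\Lambda\subset F[G]_D$.
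\end{thm}

\begin{proof}
Let $\cP$ be a parahoric model. The formation of $\Lambda_D(\cP)$ commutes with the faithfully flat extension $\ri\to\uri$, so we may assume that $k$ is algebraically closed. Let $\cT\subset\cP$ be as in (P2). Then $\cT_k$ is a Cartan subgroup of $\cP_k$, so the union of its conjugates is dense \cite[11.10]{Bo}.

Let $X$ be the closure of a product of finitely many conjugates of $\cT_k$. It is irreducible and contains $1$. If $X\ne\cP_k$, some conjugate $C$ is not contained in $X$, and then $\overline{XC}$ has larger dimension. Hence some product of $d$ conjugates is dense in $\cP_k$. Lift the conjugating elements to $g_1,\dots,g_d\in\cP(\ri)$, and let $\phi:\cR\to\cT$ be given by Proposition \ref{prop:torus}. Then
\[
\cR^d\to\cP,\qquad (y_1,\dots,y_d)\mapsto g_1\phi(y_1)g_1^{-1}\cdots g_d\phi(y_d)g_d^{-1}
\]
is a parameterization of bounded complexity, and Proposition \ref{prop:criterion} applies.
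\end{proof}

\begin{cor}\label{cor:universal}
For every $d$ there are an integer $N$, a scheme $S$ of finite type over $\Z$ and a smooth closed subgroup scheme $\cU\subset\SL_{N,S}$ with the following property. For every $F$, each parahoric model of a connected reductive $F$-group of dimension $d$ is isomorphic to the pull-back of $\cU$ along a point of $S(\ri)$.
\end{cor}

\begin{proof}
We first embed $G$ with complexity bounded in terms of $d$. Let $E$ be the splitting field of a maximal torus $T$, and put $\Gamma=\gal(E/F)$. The Weyl group and $\Gamma$ generate a finite subgroup of $\GL(X^*(T))$. By Jordan's theorem, $\GL_r(\Z)$ has finitely many conjugacy classes of finite subgroups. A reflection determines its root and coroot up to finitely many choices. So there are finitely many possibilities for $\Gamma$, for the split form $\mathbf H$ of $G$ over $\Z$, and for the action $\theta$ of $\Gamma$ on $\mathbf H$ by pinned automorphisms. Fix a closed embedding $\mathbf H\subset\SL_{m,\Z}$. Then $G$ is the subgroup of $\Res_{E/F}\mathbf H_E\subset\SL_{m[E:F]}$ defined by equations
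\begin{equation}\label{eq:twist}
h=c_\sigma\bigl(\theta_\sigma(\sigma h)\bigr)\qquad(\sigma\in\Gamma),
\end{equation}
where the $c_\sigma$ are inner automorphisms defined over $E$. Each $c_\sigma$ preserves the span of the matrix entries, as one checks over $\overline F$, so it is given by linear forms. Thus the equations have degree bounded in terms of $d$.

By Theorem \ref{thm:bounded} and \S\ref{sub:lattices}, there is an $N$ such that every parahoric model in question is a closed subgroup of $\SL_{N,\ri}$ whose generic fiber has complexity bounded in terms of $d$. Enumerate the countably many isomorphism classes of pairs $(S,\cU)$ with this $N$. If no finite disjoint union of them has the required property, choose for each $i$ a model $\cP_i\subset\SL_{N,\ri_i}$ as above that is not a pull-back of any of the first $i$ pairs.

Let $V$ be a non-principal ultraproduct of the $\ri_i$. The generic fibers of the $\cP_i$ define a closed subgroup of $\SL_N$ over the fraction field of $V$. Its closure over $V$ is a flat subgroup scheme, finitely presented by (V1). It descends to a flat closed subgroup scheme $\cU$ of $\SL_N$ over a finitely generated subring $R\subset V$. As in the proof of Lemma \ref{lem:closure}, for almost all $i$ the pull-back of $\cU$ to $\ri_i$ is flat with the same generic fiber as $\cP_i$, and hence equals $\cP_i$. The locus $S\subset\Spec R$ over which $\cU$ is smooth is open, since smoothness can be tested along the identity section. It contains the images of these $\Spec\ri_i$. So almost all $\cP_i$ are pull-backs of one pair, a contradiction.
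\end{proof}

\subsection{Definability of parahorics}

To use Theorem \ref{thm:bounded} we must recognize the parahoric models among the $\cH_\Lambda$. Let $\omega$ be a nonzero invariant form of top degree on $G$, viewed as a linear form on $\bigwedge^d\fg$. For a smooth model $\cH$, put
\[
v_\omega(\cH)=\ord\,\omega(e_1\wedge\dots\wedge e_d),
\]
where $e_1,\dots,e_d$ is a basis of the lattice $\Lie\cH\subset\fg$. For a connected model, let $b(\cH)$ be the codimension of a Borel subgroup in $\cH_{\overline k}$. Let $\nu(\omega)$ be the value of $v_\omega$ on an Iwahori model of $G_{\breve F}$. It does not depend on that model, by (P3) and the invariance of $\omega$ under conjugation.

\begin{lem}\label{lem:minimum}
Every connected model $\cH$ of $G$ satisfies $v_\omega(\cH)+b(\cH)\ge\nu(\omega)$. Equality holds if and only if $\cH$ is parahoric.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $B$ be a Borel subgroup of $\cH_k$, and let $\cH'$ be the dilatation of $\cH$ along $B$ \cite[\S 3.2]{BLR}, \cite[\S 1]{WW}. This is a smooth affine model whose special fiber is an extension of $B$ by a vector group. Its $\ri$-points and its Lie lattice are the preimages of $B(k)$ and $\Lie B$. Hence
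\[
v_\omega(\cH')=v_\omega(\cH)+b(\cH).
\]
By (P4), (P1) and the connectedness of $\cH_k$, there is a morphism $\cH\to\cP$ to a parahoric model. The image of $B$ lies in a Borel subgroup of $\cP_k$. Let $\cI$ be the corresponding Iwahori model. By (P1) there is a morphism $\cH'\to\cI$, so $\Lie\cH'\subset\Lie\cI$. This is the desired inequality. If $\cH$ is parahoric, we may take $\cP=\cH$, and then $\cH'=\cI$.

Conversely, suppose that equality holds. Then $\cH'\to\cI$ is an isomorphism on Lie algebras, hence \'etale. It is onto on special fibers because $\cI_k$ is connected, and so it is onto on $\ri$-points by Hensel's lemma. Thus $\cI(\ri)\subset\cH(\ri)\subset\cP(\ri)$. Since $\cI(\ri)$ contains the kernel of $\cP(\ri)\to\cP(k)$, the group $\cH(\ri)$ is the preimage of the image of $\cH_k$ in $\cP_k$. That image is a closed subgroup containing a Borel subgroup. By (P3) and (P1), $\cH$ is parahoric.
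\end{proof}

A \emph{definable family of reductive groups} over a definable set $Z$ is given by finitely many polynomials in $m^2$ variables, with coefficients that are definable functions on $Z$. We require that for all $F$ and all $z\in Z(F)$ they generate the ideal of a connected reductive subgroup $G_z\subset\SL_{m,F}$. By \eqref{eq:twist}, the groups parameterized by cocycles in \cite{GH,GR} form such families. So do all connected reductive groups of complexity at most $n$, taken together.

After partitioning $Z$ we may assume that $d=\dim G_z$ is constant. We fix nonzero invariant top forms $\omega_z$ such that $(z,e_1,\dots,e_d)\mapsto\omega_z(e_1\wedge\dots\wedge e_d)$ is definable. For example, one can take the form with value $1$ on the reduced echelon basis of $\fg_z\subset F^{m^2}$.

For affine group schemes of bounded complexity over fields, being smooth and connected is a geometric condition on the equations. Among such groups, so is having a given rank or a given dimension of Borel subgroups. This follows by Noetherian induction on the space of equations, since the unipotent radical and the split reductive quotient of a geometric generic fiber spread out.

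\begin{thm}\label{thm:definable}
Let $(G_z)_{z\in Z}$ be a definable family of reductive groups. There are a definable set $\Xi$, a definable map $\Xi\to Z$, and for each $\xi\in\Xi(F)$ above $z$ a parahoric model $\cP_\xi$ of $G_z$, such that the following hold uniformly for all $F$.
\begin{enumerate}
\item Every parahoric model of $G_z$ is of the form $\cP_\xi$.
\item The group $\cP_\xi(\ri)$, the lattice $\Lie\cP_\xi$ and the kernel of $\cP_\xi(\ri)\to\cP_\xi(\ri/\varpi^j)$ are definable, with $\xi$ and $j\ge1$ as variables.
\item The function $z\mapsto\nu(\omega_z)$ is definable.
\item Let $K_t\subset G_{z(t)}(F)$ be a definable family of subgroups. Suppose that each $K_t$ stabilizes a facet $\ff_t$ and contains its parahoric subgroup. Then the parahoric subgroups of the $\ff_t$ form a definable family with the same parameter $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ be given by Theorem \ref{thm:bounded}. Vanishing on $G_z$ is a geometric condition on a polynomial of given degree and the equations of $G_z$. We may therefore assume that $s=\dim F[G_z]_D$ is constant. For the same reason, the pairs $\xi=(z,u)$, where $u$ is an $s$-tuple of polynomials of degree at most $D$ that restricts to a basis of $F[G_z]_D$, form a definable set $\Xi_0$. Let $\Lambda$ be the lattice spanned by $u$. The maps $\rho$ and $\iota$, written in the basis $u$, are definable.

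By \S\ref{sub:lattices} there is a fixed $D'$ such that the ideal of $\cH_\Lambda$ is generated by the polynomials over $\ri$ of degree at most $D'$ that vanish on $\iota(G_z)$. Their reductions form a definable $k$-vector space, which generates the ideal of the special fiber. As $\cH_\Lambda$ is flat, it is a connected model exactly when its special fiber is smooth and connected. This condition defines a definable subset $\Xi_1\subset\Xi_0$, on which $b(\cH_\Lambda)$ is definable.

Since $\ri$ and $\ri[\epsilon]/(\epsilon^2)$ are flat over $\ri$, we have
\[
\cH_\Lambda(\ri)=\{g\in G_z(F):\rho(g)\in\GL_s(\ri)\},\qquad
\Lie\cH_\Lambda=\{X\in\fg_z:d\rho(X)\in M_s(\ri)\}.
\]
The congruence subgroups are given by $\rho(g)\equiv1\pmod{\varpi^j}$. All these sets are definable, and hence so is the function $v_{\omega_z}(\cH_\Lambda)$ on $\Xi_1$.

Let $\Xi\subset\Xi_1$ be the set where $v_{\omega_z}+b$ attains its minimum on the fiber over $z$. By Theorem \ref{thm:bounded}, that fiber contains all parahoric models of $G_z$. By Lemma \ref{lem:minimum}, the minimum is $\nu(\omega_z)$ and is attained precisely at these models. This proves (1), (2) and (3).

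Finally, the parahoric subgroup of a facet is the stabilizer of that facet in the kernel of the Kottwitz homomorphism \cite{HR}, \cite[\S 5.2]{BT}. All parahoric subgroups lie in this kernel. So the parahoric subgroup of $\ff_t$ is $K_t\cap\bigcup_\xi\cP_\xi(\ri)$, where $\xi$ runs over the fiber of $\Xi$ above $z(t)$. This proves (4).
\end{proof}

In (4) one may take for $K_t$ the Galois-fixed points of a parahoric subgroup over a splitting field, as in \cite[Lemma 3.4]{CGH}. This recovers \cite[Proposition 5]{GR}.

\subsection{Applications}

From now on $F$ is a local field. We write $|\omega|$ for the Haar measure of an invariant top form, with the additive measure normalized by $\vol(\ri)=1$. For a smooth model $\cH$ of $G$, Weil's formula reads
\begin{equation}\label{eq:weil}
\vol_{|\omega|}\cH(\ri)=\#\cH(k)\,q^{-d-v_\omega(\cH)}.
\end{equation}
A family of Haar measures on the groups $G_z(F)$ is \emph{motivic} if it has the form $f(z)|\omega_z|$ for a motivic function $f$.

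We recall the definitions of \cite{Gr}. Let $Q$ be a smooth connected affine group over a field, with maximal torus $T$ and Weyl group $W$. Let $V_j$ be the part of degree $j$ of the space of indecomposable elements of $\Sym(X^*(T)\otimes\Q)^W$. It is a rational Galois representation, independent of $T$. Over $k$, Steinberg's formula \cite[11.16]{St} gives
\begin{equation}\label{eq:steinberg}
\#Q(k)=q^{\dim Q}\prod_j\det(1-q^{-j}\Fr\mid V_j).
\end{equation}
For a reductive group $G$ over $F$, the motive of $G$ is $M=\bigoplus_jV_j(1-j)$. With $I$ the inertia group, put
\[
L(M^\vee(1))=\prod_j\det(1-q^{-j}\Fr\mid V_j^I)^{-1},\qquad b_G=\sum_j(j-1)\dim V_j^I .
\]

If $G$ is quasi-split, Gross \cite[\S 4]{Gr} singles out a parahoric model $\cG$, and defines $\omega_G$ up to a unit by $v_{\omega_G}(\cG)=0$. The reductive quotient of $\cG_k$ has motive $M^I$. In particular $b(\cG)=b_G$, and $\cG(\ri)$ has volume $L(M^\vee(1))^{-1}$ for $|\omega_G|$ \cite[Proposition 4.7]{Gr}. As in \cite{GR}, the \emph{canonical measure} $\mu_G^\can$ gives $\cG(\ri)$ volume $1$. For general $G$, both the form and the measure are transferred from the quasi-split inner form $G^*$, by pulling back top forms along an inner twisting. Inner forms have the same motive, so in all cases
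\begin{equation}\label{eq:can}
\mu^\can_G=L(M^\vee(1))\,|\omega_G|.
\end{equation}

\begin{lem}\label{lem:units}
In a definable family of reductive groups, $b_{G_z}$ is a definable function of $z$ and $L(M_z^\vee(1))$ is a monomial function of $z$. For smooth connected subgroups $Q\subset\SL_{m,k}$ of complexity at most $n$, the order $\#Q(k)$ is a monomial function of the equations of $Q$.
\end{lem}

\begin{proof}
Let $K$ be $F$ or $k$, and write $Q$ for the group in either case. To $T$, $E$ and $g$ as in Lemma \ref{lem:weights} we attach a \emph{type}. It consists of the abstract group $\Gamma=\gal(E/K)$, its inertia subgroup $I$ (trivial if $K=k$), the lattice $X=X_*(g^{-1}Tg)\subset\Z^m$, the Weyl group $W\subset\GL(X)$, and the action of $\Gamma$ on $X$. Both $W$ and $\Gamma$ permute the weights of $T$ on $E^m$. So by Lemma \ref{lem:weights} only finitely many types occur.

The existence of a torus of a given type is a definable condition. To see this, quantify over $E$, over an identification of its Galois group with $\Gamma$, and over $g\in\GL_m(E)$. It is a geometric condition that the cocharacters $g\lambda g^{-1}$, for $\lambda\in X$, generate a maximal torus of $Q_E$ with Weyl group $W$. The Galois action is prescribed by the identities $\sigma(g\lambda g^{-1})=g(\sigma\cdot\lambda)g^{-1}$, for $\sigma\in\Gamma$ and $\lambda$ in a basis of $X$. These also make the torus descend to $K$. When $K=F$, an element $\sigma$ lies in the inertia group if and only if $\ord N_{E/F}(\sigma x-x)>0$ whenever $\ord N_{E/F}(x)\ge0$.

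The type determines the representations $V_j^I$ of the cyclic group $\Gamma/I$, and hence $b_G$. As these representations are rational, all generators of $\Gamma/I$ have the same characteristic polynomial on $V_j^I$. So the type determines $\det(1-x\Fr\mid V_j^I)\in\Z[x]$. This polynomial divides a power of $1-x^{[\Gamma:I]}$ in $\Z[x]$, so its value at $\lef^{-j}$ is a unit of $A$. The lemma follows from the definition of $L(M^\vee(1))$ and from \eqref{eq:steinberg}.
\end{proof}

\begin{thm}\label{thm:measure}
Let $(G_z)_{z\in Z}$ be a definable family of reductive groups. There are a definable function $\alpha:Z\to\Z$, a finite definable partition $Z=\bigsqcup_i Z_i$ and units $u_i\in A^\times$ such that, for every non-Archimedean local field $F$ and every $z\in Z_i(F)$,
\[
|\omega_{G_z}|=q^{\alpha(z)}|\omega_z|\qquad\text{and}\qquad \mu^\can_{G_z}=u_i(q)\,q^{\alpha(z)}|\omega_z|.
\]
In particular, Gross' measure and the canonical measure are motivic. The Haar measures that give volume $1$ to the parahoric subgroups $\cP_\xi(\ri)$ also form a motivic family on $\Xi$, over all local fields.
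\end{thm}

\begin{proof}
We claim that $\nu(\omega_G)=b_G$ for every connected reductive $G$. If $G$ is quasi-split, Lemma \ref{lem:minimum} gives $\nu(\omega_G)=v_{\omega_G}(\cG)+b(\cG)=b_G$. In general, composing an inner twisting $G\to G^*$ with an inner automorphism does not change the pull-back of a top form. By Steinberg's theorem, connected reductive groups over $\breve F$ have trivial $H^1$, so we may take the twisting to be defined over $\breve F$. Since $\nu$ is computed over $\breve F$, we get $\nu(\omega_G)=\nu(\omega_{G^*})=b_{G^*}=b_G$.

Write $\omega_z=c\,\omega_{G_z}$ with $c\in F^\times$. Then $\nu(\omega_z)=\ord c+b_{G_z}$, so the first formula holds with
\begin{equation}\label{eq:alpha}
\alpha(z)=\nu(\omega_z)-b_{G_z}.
\end{equation}
This function is definable by Theorem \ref{thm:definable}(3) and Lemma \ref{lem:units}. The second formula follows from \eqref{eq:can}, since the proof of Lemma \ref{lem:units} shows that $L(M_z^\vee(1))$ is piecewise given by a unit of $A$.

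For the last assertion, the proof of Theorem \ref{thm:definable} provides definable equations of bounded degree for the special fiber of $\cP_\xi$: take the reduced echelon basis of the vector space considered there. By \eqref{eq:weil} and Lemma \ref{lem:units}, the volume of $\cP_\xi(\ri)$ for $|\omega_z|$ is monomial. Its inverse is therefore motivic.
\end{proof}

\begin{rem}
Our proof does not give an explicit value for the degree $D$ in Theorem \ref{thm:bounded}. This affects the length of the formulas, but not the set of fields in which they hold. We do not use or assert the stability of motivic functions under integration in small positive characteristic.
\end{rem}

Motivic functions cannot be inverted in general, and this is a recurring obstacle to the use of probability measures; see for example \cite[\S 4]{GLMS}. In large residue characteristic the obstacle disappears for every definable way of normalizing Haar measure by a compact open subgroup.

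\begin{thm}\label{thm:compact}
Let $J_t\subset G_{z(t)}(F)$ be a definable family of compact open subgroups. There is a finite definable partition of the set of parameters such that, for all local fields of sufficiently large residue characteristic, $\mu^\can(J_t)$ is given on each piece by a fixed positive rational number times a monomial function. In particular, $1/\mu^\can(J_t)$ is a motivic function of $t$ for these fields.
\end{thm}

\begin{proof}
The last assertion follows from the first because rational constants are motivic. Indeed, for a prime $\ell$, the number of monic irreducible polynomials of degree $\ell$ over $k$ is $(q^\ell-q)/\ell$, and $\lef^\ell-\lef\in A^\times$.

We may add auxiliary parameters to $t$. For if the volume is $r\,u(q)q^{\beta}$ on a piece of the enlarged parameter set, with $r$ and $u$ fixed, then $\beta$ is determined by the volume and descends to the image of that piece. Since $J=J_t$ stabilizes a lattice in $F^m$, we may thus conjugate and assume that $J\subset\SL_m(\ri)$. Write $G=G_{z(t)}$ and $\omega=\omega_{z(t)}$. By Theorem \ref{thm:measure} it suffices to compute volumes for $|\omega|$.

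Let $\cH$ be the closure of $G$ in $\SL_{m,\ri}$. Its special fiber has bounded complexity by Lemma \ref{lem:closure}(1). By Cartier's theorem and constructibility, a group scheme of bounded complexity over a field of large characteristic is smooth. So we may assume that $\cH$ is smooth. Let $H_j$ be its congruence subgroup of level $j\ge1$. The reduction of $\varpi^{-j}(g-1)$, which is definable by means of the angular component, identifies $H_j/H_{j+1}$ with $\Lie\cH_k\subset M_m(k)$. Let $J^{(j)}\subset M_m(k)$ be the image of $J\cap H_j$, and let $\bar J$ be the image of $J$ in $\SL_m(k)$.

We claim that $J^{(j)}$ is a $k$-subspace and that $J^{(j)}\subset J^{(j+1)}$. Consider the sentence asserting this for all $j\ge1$ and all parameters for which our formula defines a subgroup of $\SL_m(\ri)$. It holds in $\Q_p$, with uniformizer $p$, for odd $p$. This is because additive subgroups of $M_m(\mathbb F_p)$ are subspaces and $(1+p^jX)^p\equiv1+p^{j+1}X\pmod{p^{j+2}}$. Every pseudofinite field of characteristic $0$ is elementarily equivalent to an ultraproduct of prime fields \cite{Ax}. In residue characteristic $0$, the Denef-Pas theory of a henselian field is determined by the theories of its residue field and value group \cite{Pas}. So the sentence holds in every local field of large residue characteristic, which proves the claim.

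As $J$ is open, $J^{(j)}=\Lie\cH_k$ for large $j$. For $1\le i\le d$ let $j_i$ be the least $j\ge1$ with $\dim J^{(j)}\ge i$. It is a definable function of $t$. By the claim,
\[
[H_1:J\cap H_1]=\prod_{j\ge1}q^{d-\dim J^{(j)}}=q^{\sum_i(j_i-1)},
\]
and so \eqref{eq:weil} gives $\vol_{|\omega|}(J)=\#\bar J\cdot q^{-v_\omega(\cH)-\sum_ij_i}$. The exponent is definable, since $\Lie\cH=\fg\cap M_m(\ri)$.

It remains to compute $\#\bar J$, and here we use an idea of Hrushovski and Pillay \cite{HP}. We claim that there is a constant $C$ such that, in residue characteristic greater than $C$, there is always a smooth connected subgroup $Q\subset\SL_{m,k}$ of complexity at most $C$ for which $\bar J\cap Q(k)$ has index at most $C$ in both $\bar J$ and $Q(k)$.

If not, take a non-principal ultraproduct of counterexamples $\bar J_i\subset\SL_m(k_i)$ with $C=i$. This is a subgroup $\bar J^*$ of $\SL_m$ over a pseudofinite field, and by Pas' quantifier elimination \cite{Pas} it is definable with parameters in the language of rings. Let $Q$ be the identity component of its Zariski closure. For almost all $i$, the equations of $Q$ give smooth connected groups $Q_i$ over $k_i$, of complexity independent of $i$. The group $\bar J^*\cap Q$ has finite index in $\bar J^*$ and is Zariski dense in $Q$. By \cite{CDM}, a definable set in this ultraproduct whose Zariski closure has dimension $e$ has at least $\varepsilon(\#k_i)^e$ points over almost every $k_i$, for some $\varepsilon>0$. On the other hand $\#Q_i(k_i)\le(\#k_i+1)^{\dim Q}$. So both indices are bounded for almost all $i$, a contradiction.

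Now add the equations of such a $Q$ to the parameters, and partition according to the values of the two indices. On each piece $\#\bar J$ is a fixed rational multiple of $\#Q(k)$, which is monomial by Lemma \ref{lem:units}.
\end{proof}

In \cite[Corollary 8]{GR} the formal degree of a compactly induced representation is written as a quotient of motivic functions. We can now dispense with the denominator.

\begin{cor}\label{cor:degree}
Let $J_t\subset G_{z(t)}(F)$ be a definable family of open subgroups that contain the center $C_t$ and are compact modulo $C_t$. Let $\sigma_t$ be an irreducible smooth unitary representation of $J_t$ whose compact induction $\pi_t$ is irreducible, and suppose that $\dim\sigma_t$ is a motivic function of $t$. Then, in sufficiently large residue characteristic, the formal degree of $\pi_t$ for the canonical measure of the adjoint group is a motivic function of $t$.
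\end{cor}

\begin{proof}
The adjoint group $G_z^\ad$ is the image of $G_z$ in $\SL(\fg_z)$, which we identify with $\SL_d$ by the echelon basis. It has bounded complexity by elimination theory. Its equations of bounded degree are the polynomials whose pull-back vanishes on $G_z$, so the groups $G_z^\ad$ form a definable family. In large residue characteristic the map $G_z\to G_z^\ad$ is smooth, and hence the groups $J_t/C_t$ form a definable family of compact open subgroups of the $G_{z(t)}^\ad(F)$. The formal degree equals $\dim\sigma_t/\mu^\can(J_t/C_t)$ \cite[Lemma 9]{GR}, and Theorem \ref{thm:compact} applies.
\end{proof}

\subsubsection{The scaling factor and Gross' form}

We end with the questions raised in \cite[\S 3.3.1]{GR}. Theorem \ref{thm:measure} shows that Gross' form does give a motivic measure. For quasi-split $G_z$, the factor $c(z)$ of \cite[Theorem 6]{GR} is the volume of the canonical parahoric for the chosen reference measure. If that measure is $|\omega_z|$, then \eqref{eq:alpha} gives, over every local field,
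\[
c(z)=q^{\,b_{G_z}-\nu(\omega_z)}\,L(M_z^\vee(1))^{-1}.
\]
Thus $c(z)$ is always an invertible motivic function, and it equals the volume for Gross' form exactly when $\nu(\omega_z)=b_{G_z}$. This can be arranged for all $z$ at once, by adjoining to $z$ a scalar of valuation $-\alpha(z)$ and multiplying $\omega_z$ by it.

The equality can fail if the reference form is pulled back from the split group by a splitting isomorphism, as in \cite{CGH}. For that choice the discrepancy is governed by the Artin conductor of $M$ \cite{GG}. For example, let $q$ be odd, $E=F(\sqrt\varpi)$ and $G=\Res_{E/F}\Gm$. In the coordinates $x+y\sqrt\varpi$, the pulled-back form is $\pm2\sqrt\varpi\,dx\wedge dy/(x^2-\varpi y^2)$. With the absolute value extended from $F$, it gives $\ri_E^\times$ the volume $q^{-1/2}(1-q^{-1})$, whereas $L(M^\vee(1))^{-1}=1-q^{-1}$.

\end{document}
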